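\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Fav}{\mathfrak{F}}

\title[Blow-up for the defocusing NLS in modulation spaces]
{Blow-up in modulation spaces for the defocusing nonlinear
Schr\"odinger equation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruzhansky, Sugimoto and Wang asked whether the nonlinear Schr\"odinger
equation is globally well-posed for large data in the modulation space
$M^{2,1}$. We show that the answer is negative even for defocusing,
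energy-subcritical equations. For every sufficiently large integer $\kappa$,
the equation $i\partial_tu+\Delta u=|u|^{2\kappa}u$ on $\R^2$ has a solution
in $M^{2,1}$ whose supremum tends to infinity in finite time. Several estimates
use the dilation property of modulation spaces. As an application, we
obtain blow-up from arbitrarily small data in $M^{p,1}$ for $p>2\kappa$.
\end{abstract}

\section{Introduction}\label{section1}

The modulation spaces $M^{p,q}$ of Feichtinger \cite{Feichtinger} are well
suited to the Cauchy problem
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=|u|^{2\kappa}u,\qquad u(0)=u_0,
\end{equation}
on $\R^n$, where $\kappa$ is a positive integer. Indeed, $M^{p,1}$ is an
algebra of bounded functions, and $e^{it\Delta}$ acts on it without loss of
derivatives. Hence \eqref{NLS} is locally well-posed in $M^{p,1}$ for all $n$
and $\kappa$, as was shown by Wang, Zhao and Guo \cite{WZG} and by B\'enyi and
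Okoudjou \cite{BO}. For large powers, Wang and Hudzik \cite{WH} proved that
small data in $M^{2,1}$ have global solutions.

Ruzhansky, Sugimoto and Wang \cite[Question 7.2]{RSW} asked whether the
nonlinear Schr\"odinger equation is globally well-posed for \emph{large} data
in $M^{2,1}$. Some restrictions are needed, because smooth solutions can blow
up for focusing equations (Glassey \cite{Glassey}) and for certain
energy-supercritical defocusing ones (Merle, Rapha\"el, Rodnianski and Szeftel
\cite{MRRS}). The natural setting for the question is therefore the defocusing
equation \eqref{NLS} in the energy-subcritical range, where every solution of
finite energy is global. This range contains all $\kappa$ if $n\le2$.

The known answers in this setting are affirmative, and they concern the
integrable case $n=\kappa=1$. Klaus \cite{Klaus} proved global well-posedness
in $M^{2,1}(\R)$ by extending the method of Oh and Wang \cite{OW}, and he
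recently reached $M^{\infty,1}(\R)$ in \cite{Klaus2}. See also
\cite{CHKP,Schippa} for global results in other modulation spaces. To our
knowledge, no solution of a defocusing energy-subcritical equation \eqref{NLS}
was known to leave $M^{p,1}$ in finite time, for any $p$.

One of our tools is the dilation property found by Sugimoto and Tomita
\cite{ST}. One of its endpoint cases says that
$\|f(\lambda\,\cdot)\|_{M^{2,1}}\le C\|f\|_{M^{2,1}}$ for $\lambda\ge1$.
The norm is also invariant under modulations. Thus the norm of a short wave
packet is controlled by its amplitude, however much energy it carries. We use a
summable sequence of such packets to drive a pulse to infinite height.

\begin{thm}\label{1.1}
There exists $\kappa_0$ such that the following is true for $n=2$ and every
integer $\kappa\ge\kappa_0$. There are $u_0\in M^{2,1}(\R^2)$, $0<T<\infty$ and
a solution $u\in C([0,T);M^{2,1}(\R^2))$ of \eqref{NLS} such that
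\[
C^{-1}(T-t)^{-1/(2\kappa-12)}\le\|u(t)\|_{L^\infty}
\le C(T-t)^{-1/(2\kappa-12)}\quad\text{for all}\ 0\le t<T.
\]
In particular, \eqref{NLS} is not globally well-posed in $M^{p,1}(\R^2)$ for
any $2\le p\le\infty$.
\end{thm}

The mechanism is as follows. Three waves with frequencies $(v,0)$, $(0,v)$,
$(v,v)$ and amplitudes $a_1,a_2,a_3$ exert a force of size
$A^{2\kappa-2}|a_1a_2a_3|$ on a pulse of height $A$ at frequency zero. With the
amplitudes $A^{-7},A^{-1},A^{-1}$, the height can be doubled in time
$A^{12-2\kappa}$. During this time the phase of the pulse changes by about
$A^{12}$. The first wave has to follow it, which multiplies its norm by $A^6$.
The time is so short that the waves can be short as well, and then each of them
has norm about $A^{-1}$. This is summable over $A=2^j$. We do not prove that
the pulse is stable. Instead, a second triple of waves is used to cancel the
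part of the linearized equation which cannot be treated as a perturbation.

Several ingredients have precedents. Resonant rectangles are the basis of the
energy transfer in \cite{CKSTT}, and the creation of the zero frequency by
three waves was used by Carles, Dumas and Sparber \cite{CDS} to prove norm
inflation. The approximation by an ordinary differential equation is as in
Christ, Colliander and Tao \cite{CCT}. Solving backwards from the blow-up time
goes back to Merle \cite{Merle}, and rapidly oscillating forces are a standard
tool of control theory (see Sarychev \cite{Sarychev}). Here there is no
external force, since all the waves are part of $u_0$.

Our second result follows from the first by a scaling argument, now with
dilations $\lambda\le1$. It shows that smallness does not restore global
existence if $p$ is large.

\begin{thm}\label{1.2}
Let $\kappa\ge\kappa_0$. Suppose that $n=2$ and $2\kappa<p\le\infty$, or that
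$n\ge3$ and $p=\infty$. Then for every $\epsilon>0$ there is $u_0$ with
$\|u_0\|_{M^{p,1}(\R^n)}<\epsilon$ for which the solution of \eqref{NLS} blows
up in $L^\infty$ in finite time.
\end{thm}

The number $\kappa_0$ given by the proof is very large. Our argument does not
decide the case of small $\kappa$, nor the case $n=1$, $\kappa\ge2$.

Section \ref{section2} contains the function spaces and a smoothing estimate.
In Section \ref{section3} we construct the growing pulse. In Section
\ref{section4} we correct it to an exact solution and prove both theorems.

\section{Preliminaries}\label{section2}

We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Given a Schwartz function
$g\ne0$, the space $M^{p,1}(\R^n)$ consists of the tempered distributions $f$
for which
\[
\|f\|_{M^{p,1}}=\int_{\R^n}\Big\|\int_{\R^n}f(y)\,\overline{g(y-x)}\,
e^{-i\xi\cdot y}\,dy\Big\|_{L^p_x}d\xi<\infty .
\]
We have $M^{2,1}\hookrightarrow M^{p,1}\hookrightarrow L^\infty$ for $p\ge2$;
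see \cite{Grochenig} for the basic theory. Solutions of \eqref{NLS} are
understood in the sense of Duhamel's formula. We quote two results.

\begin{lem}[{\cite[Theorem 1.1]{ST}}]\label{2.1}
Let $1\le p\le\infty$. Then
\begin{alignat*}{2}
\|f(\lambda\,\cdot)\|_{M^{2,1}}&\le C\|f\|_{M^{2,1}}
&\quad&\text{for all}\ \lambda\ge1,\\
\|f(\lambda\,\cdot)\|_{M^{p,1}}&\le C\lambda^{-n/p}\|f\|_{M^{p,1}}
&&\text{for all}\ 0<\lambda\le1.
\end{alignat*}
\end{lem}

\begin{lem}[\cite{WZG,BO}]\label{2.2}
Let $1\le p\le\infty$ and $u_0\in M^{p,1}(\R^n)$. Then \eqref{NLS} has a unique
maximal solution $u\in C([0,T^*);M^{p,1}(\R^n))$, where $0<T^*\le\infty$.
\end{lem}

From now on $n=2$. We set
\[
[g]=\sum_{k\in\Z^2}\|g\|_{L^2(k+[0,1]^2)},\qquad \|f\|=[\hat f\,].
\]
The latter is an equivalent norm on $M^{2,1}$. Since $\|g\|_{L^1}\le[g]$ and
$[g(\cdot-\eta)]\lesssim[g]$, we have
$\|f_1f_2\|\lesssim\|f_1\|\|f_2\|$. The Cauchy--Schwarz inequality gives
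$\|f\|\lesssim\|f\|_{H^2}$, and hence, by Lemma \ref{2.1},
\begin{equation}\label{dil}
\|f\|\lesssim\|f(\rho\,\cdot)\|_{H^2}\quad\text{for}\ 0<\rho\le1 .
\end{equation}
Fix $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.
We put $\psi_\rho(x)=\chi(x_1/\rho)\chi(x_2/\rho)$ and
$|x|_\infty=\max(|x_1|,|x_2|)$. By \eqref{dil}, $\|\psi_\rho\|\lesssim1$ for
$\rho\le1$.

For an interval $I$, let $X(I)$ be the Banach space of functions $G(t,x)$ with
the norm
\[
\|G\|_{X(I)}=[G^\sharp],\qquad
G^\sharp(\xi)=\operatorname*{ess\,sup}_{t\in I}|\hat G(t,\xi)|,
\]
where the Fourier transform is taken in $x$. It is an algebra, it is invariant
under conjugation, and $\|G(t)\|\le\|G\|_{X(I)}$ for almost every $t$. Let
$\rho\le\min(R,1)$, and suppose that $G$ vanishes for $|x|_\infty>R$ and that
$|\partial_x^\alpha G|\le\Gamma\rho^{-|\alpha|}$ for $|\alpha|\le4$. Then
$G^\sharp(\xi)\lesssim\Gamma R^2(1+\rho|\xi|)^{-4}$, so that
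\begin{equation}\label{bump}
\|G\|_{X(I)}\lesssim\Gamma(R/\rho)^2 .
\end{equation}
If $a=a(t,y)$ depends on $t$ and on one linear coordinate $y$ of $x$, we write
$\|a\|_\calA$ for the $L^1(\R^2)$ norm of its Fourier transform in $(t,y)$. Let
$\theta(t,x)$ be real and linear. Writing $a$ as a superposition of
exponentials, we obtain
\begin{equation}\label{mult}
\|ae^{i\theta}G\|_{X(I)}\lesssim\|a\|_\calA\|G\|_{X(I)},\qquad
\|(ae^{i\theta})(t)f\|\lesssim\|a\|_\calA\|f\|.
\end{equation}

Let $L=i\partial_t+\Delta$. For a bounded interval $I$ and $t\in\R$, we set
\[
\calD_IG(t)=i\int_{I\cap[t,\infty)}e^{i(t-s)\Delta}G(s)\,ds,\qquad
\calN_I(G)=\|\calD_IG\|_{X(\R)} .
\]
Then $L\calD_IG=1_IG$, the function $\calD_IG$ vanishes to the right of $I$,
and
\begin{equation}\label{triv}
\calN_I(G)\le\int_I\|G(s)\|\,ds .
\end{equation}
The next lemma improves on \eqref{triv} if $G$ is localized and weakly small.
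It is a form of the local smoothing effect (see \cite{CS}). We combine this
effect with a count of the unit squares in a dilated square, as in
\cite[Lemma 3.4]{ST}.

\begin{lem}\label{2.3}
Let $|I|=\delta$, $0<R\le1$ and $N\ge1$. If $G\in X(I)$ vanishes for
$|x|_\infty>R$, then
\[
\calN_I(G)\lesssim\delta\Big(\frac R{N\delta}\Big)^{1/4}\|G\|_{X(I)}
+N^2(1+N^2\delta)\sup_{t\in I,\,|\xi|\le N}
\Big|\int_{I\cap[t,\infty)}\hat G(s,\xi)\,ds\Big| .
\]
\end{lem}

\begin{proof}
By \eqref{triv}, we may assume $N\delta\ge R$. For $c\in L^2(I)$, put
\[
m_c(\omega)=\sup_t\Big|\int_{I\cap[t,\infty)}e^{is\omega}c(s)\,ds\Big| .
\]
Then $(\calD_IG)^\sharp(\xi)=m_{\hat G(\cdot,\xi)}(|\xi|^2)$. On $|\xi|\le N$,
an integration by parts in $s$ gives the second term of the estimate.

For the other frequencies, divide $I$ into
$l=\lceil(N\delta/R)^{1/2}\rceil$ equal parts, and replace $t$ by the nearest
point of division. Plancherel's theorem gives
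\[
m_c(\omega)\le(\delta/l)^{1/2}\|c\|_{L^2}+\Gamma(\omega),\qquad
\|\Gamma\|_{L^2(\R)}\lesssim l^{1/2}\|c\|_{L^2}.
\]
Let $Q$ be a square of side $1/R$, and let $Q'=Q\cap\{|\xi|\ge N\}$. A circle
meets $Q$ in a set of length at most $4/R$. Polar coordinates therefore give
$\int_{Q'}\Gamma(|\xi|^2)^2d\xi\lesssim(RN)^{-1}\|\Gamma\|_{L^2}^2$. Since $Q$
meets $O(R^{-2})$ unit squares,
\begin{align*}
\big[1_{Q'}\,m_c(|\cdot|^2)\big]
&\lesssim R^{-2}\big((\delta/l)^{1/2}+(lR/N)^{1/2}\big)\|c\|_{L^2}\\
&\lesssim R^{-2}\delta^{1/2}\Big(\frac R{N\delta}\Big)^{1/4}\|c\|_{L^2}.
\end{align*}
From $G=\psi_RG$ we get
\[
(\calD_IG)^\sharp(\xi)\lesssim\int|\widehat{\psi_R}(\xi-\eta)|\,
m_{\hat G(\cdot,\eta)}(|\xi|^2)\,d\eta .
\]
We sum over a tiling by the squares $Q$, and use
$\sum_Q\sup_Q|\widehat{\psi_R}(\cdot-\eta)|\lesssim R^2$ and
$\int\|\hat G(\cdot,\eta)\|_{L^2(I)}\,d\eta\le\delta^{1/2}\|G\|_{X(I)}$.
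This gives the first term.
\end{proof}

\section{The growth of a pulse driven by fast waves}\label{section3}

In this section we solve, up to a small error, the equation obtained by
averaging \eqref{NLS} over the phases of the waves. We use integers
\[
1\ll\gamma_1\ll\gamma_2\ll\gamma_3\ll K\ll d\ll\kappa\ll j_0,
\]
each of which is sufficiently large in terms of the preceding ones. For
$j\ge j_0$, set
\begin{gather*}
A_j=2^j,\qquad \Xi_j=A_j^d,\qquad \lambda_j=A_j^\kappa,\qquad
\Lambda_j=\Xi_j^{\gamma_2}\lambda_j,\qquad v_j=\lambda_j^{3/2},\\
\delta_j=A_j^{12}\lambda_j^{-2},\qquad t_j=-\sum_{l\ge j}\delta_l,\qquad
I_j=[t_j,t_{j+1}),\\
W_j=\Xi_j/\lambda_j,\qquad P_j=\Xi_jW_j,\qquad R_j=\Xi_j^{K+3}W_j .
\end{gather*}
Note that $|t_j|\sim\delta_j$ and $W_{j+1}\le W_j/4$. During $I_j$, the pulse
will have height about $A_j$ and width about $W_j$. We often omit the index
$j$.

The constants in $\lesssim$ may depend on the integers above, but not on $j$.
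An exponent $O(\gamma)$ is bounded by an absolute multiple of $\gamma$. We
write $X\lessapprox Y$ if $X\lesssim A_j^bY$, where $b$ depends only on $K$ and
on the order of the derivatives involved. It is essential that $b$ does not
depend on $d$ or $\kappa$. Only finitely many such exponents are used, and we
choose $d$ and then $\kappa$ so that all of them satisfy
\begin{equation}\label{order}
A^{b+12}\le\Xi^{1/2},\qquad \Xi^{O(K)}\le\lambda^{1/200}.
\end{equation}

Let $F(u)=|u|^{2\kappa}u$. We use the six phases
$\theta_l=v\,k_l\cdot x-v^2|k_l|^2t$, where
\[
k_1=(1,0),\quad k_2=(0,1),\quad k_3=(1,1),\quad k_{l+3}=(2\kappa+2)k_l .
\]
They satisfy $\theta_3=\theta_1+\theta_2$ and $\theta_6=\theta_4+\theta_5$. For
$U\in\C$ and $a\in\C^6$, let $\Fav(U,a)$ be the mean value of
$F(U+\sum_la_le^{i\theta_l})$ over
$(\theta_1,\theta_2,\theta_4,\theta_5)\in[0,2\pi]^4$. We write
\[
f=a_1a_2\bar a_3,\qquad g=a_4a_5\bar a_6 .
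\]

\begin{lem}\label{3.1}
The following are true{\rm:}
\begin{enumerate}
\item $F(U+\sum_la_le^{i\theta_l})-\Fav(U,a)$ is a finite sum of monomials in
$U,\bar U,a,\bar a$, each multiplied by a factor $e^{i(vk\cdot x-\tau t)}$ with
$k\in\Z^2\setminus\{0\}$ and $\tau\in\R$.
\item $\Fav$ is a polynomial with real coefficients in $U,f,g$, their
conjugates, and the $|a_l|^2$. The terms without $f,\bar f,g,\bar g$ add up to
$\omega U$, where $\omega$ is a real polynomial of degree $\kappa$ in $|U|^2$
and the $|a_l|^2$. The terms of degree three in $a$ add up to
\[
\kappa(\kappa+1)\big\{\kappa|U|^{2\kappa-2}(f+g)
+(\kappa-1)|U|^{2\kappa-4}U^2(\bar f+\bar g)\big\}.
\]
\item If $a_4=0$ and $\phi\in\R$, then multiplying $U$ and $a_1$ by $e^{i\phi}$
multiplies $\Fav$ by $e^{i\phi}$.
\end{enumerate}
\end{lem}

\begin{proof}
Expand $F(u)=u^{\kappa+1}\bar u^\kappa$. In a given monomial, let $e_l$ be the
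degree in $a_l$ minus the degree in $\bar a_l$. Its phase is
$n_1\theta_1+n_2\theta_2+n_4\theta_4+n_5\theta_5$, where $n_1=e_1+e_3$,
$n_2=e_2+e_3$, $n_4=e_4+e_6$ and $n_5=e_5+e_6$. Since $|n_l|\le2\kappa+1$, the
vector $k=(n_1,n_2)+(2\kappa+2)(n_4,n_5)$ vanishes only if all $n_l$ vanish.
This gives (1). The monomials of $\Fav$ are those with $e_1=e_2=-e_3$ and
$e_4=e_5=-e_6$. In them, the degree in $U$ minus the degree in $\bar U$ is
$1-e_1-e_4$. This gives (2) and (3).
\end{proof}

We now let the amplitudes depend on $(t,x)$. The amplitude $a_l$ will be a
function of $t$ and of the coordinate $y$ orthogonal to $k_l$. We call a smooth
function $a(t,y)$ \emph{admissible} (at stage $j$) if it is supported where
$|y|\le8P$ and $\operatorname{dist}(t,\R\setminus I_j)\ge h/4$, and if
\[
|\partial_t^k\partial_y^ma|\le C_{k,m}\Lambda^{2k+m}\quad\text{for all}\ k,m,
\]
with constants independent of $j$. Here
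\[
M=\Xi^{\gamma_1},\qquad H=\Xi^{-\gamma_2}\delta,\qquad
h=H/(2M+1)^2\gtrsim\Lambda^{-2}.
\]
An admissible function satisfies
\begin{equation}\label{adm}
|\hat a(\tau,\eta)|\le C_m\,\delta P
\Big(1+\frac{|\tau|}{\Lambda^2}+\frac{|\eta|}\Lambda\Big)^{-m}
\ \text{for all}\ m,\qquad
\|a\|_\calA\lesssim\Xi^{O(\gamma_2)}.
\end{equation}

Fix $\beta\in C_c^\infty((1/4,3/4))$ with $0\le\beta\le1$ and
$\beta\not\equiv0$, and put $\beta_J(t)=\beta((t-\inf J)/|J|)$ for an interval
$J$. Divide $I_j$ into \emph{blocks} $J$ of length $H$. Divide each block into
intervals $J_m$ of length $h$, indexed by $m\in\Z^2$ with $|m|_\infty\le M$.
Set $\beta_*=\Xi^{-\gamma_3}\sum_{J,m}\beta_{J_m}$ and
\begin{equation}\label{pumps}
a_5=\Xi^{-\gamma_3}\chi\Big(\frac{x_1}P\Big)\sum_{J,m}\beta_{J_m}(t)\,
e^{im_1x_1/P},\qquad
a_6=\beta_*(t)\,\chi\Big(\frac{x_1-x_2}{4P}\Big).
\end{equation}
The amplitude $a_4$ is zero in this section. It will be chosen in Section
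\ref{section4}.

Let $\ell=A^{-12}W$, and let $\rho_j(t)$ be the affine function with
$\rho_j(t_j)=3W/4$ and $\rho_j(t_{j+1})=W/2$. Fix a nonnegative
$\vartheta\in C_c^\infty((-1,1))$ of integral one, and put
\[
\sigma(t,\cdot)=1_{[-\rho_j(t),\rho_j(t)]}*\ell^{-1}\vartheta(\cdot/\ell).
\]
The first triple is
\begin{equation}\label{main}
\begin{gathered}
a_1=ic_jA^{-7}\beta_{I_j}(t)\,e^{i\phi(t)}\sigma(t,x_2),\qquad
a_2=A^{-1}\beta_{I_j}(t)\,\sigma(t,x_1),\\
a_3=A^{-1}\beta_{I_j}(t)\,\chi\Big(\frac{x_1-x_2}{4P}\Big),
\end{gathered}
\end{equation}
where $c_j$ and $\phi$ are given by the next lemma. These formulas define
$a^0=(a_1,a_2,a_3,0,a_5,a_6)$ on each $I_j$, and hence on
$[t_{j_0},0)\times\R^2$. We call
\[
\Omega=\bigcup_{j\ge j_0}\{(t,x):t\in I_j,\ |x|_\infty<\rho_j(t)-\ell_j\}
\]
the \emph{core}. Its sections are open squares which shrink as $t$ increases.
On $\Omega$, the functions $f$ and $|a_l|$ do not depend on $x$.

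\begin{lem}\label{3.2}
There are constants $0<c_j\lesssim1$ and smooth real functions $r,\phi$ on
$[t_{j_0},0)$ such that $r$ is nondecreasing, $r(t_j)=A_j$, $\phi(t_{j_0})=0$
and
\[
i\partial_t(re^{i\phi})=\Fav(re^{i\phi},a^0)\quad\text{on}\ \Omega .
\]
At stage $j$, the components of $a^0$ are admissible, and
\begin{alignat*}{2}
&\|a_l\|_\calA\lesssim A^{-1/2},\quad|\partial_ta_l|\lesssim\lambda^2
&\quad&\text{for}\ l=1,2,3,\\
&\|a_l\|_\calA\lesssim\Xi^{O(\gamma_2)-\gamma_3}&&\text{for}\ l=5,6.
\end{alignat*}
\end{lem}

\begin{proof}
For $t\in I_j$, $0\le c\le A$ and $A/2\le r\le4A$, put
\[
\Phi_c(t,r)=\Fav\big(r,(icA^{-7}\beta_{I_j},A^{-1}\beta_{I_j},
A^{-1}\beta_{I_j},0,\beta_*,\beta_*)\big).
\]
By Lemma \ref{3.1} (2) and (3), we have to solve
$r'=\operatorname{Im}\Phi_c$ and $\phi'=-r^{-1}\operatorname{Re}\Phi_c$, and we
have
\[
\operatorname{Im}\Phi_c
=\kappa(\kappa+1)\,cA^{-9}\beta_{I_j}^3\,r^{2\kappa-2}(1+O_\kappa(A^{-1})).
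\]
Start from $r(t_j)=A$. The solution is nondecreasing, and it is constant for
$c=0$. Since $A^{-9}A^{2\kappa-2}\delta=A$, it leaves $[A,2A]$ during $I_j$ as
soon as $c$ exceeds a constant. By continuity in $c$, there is $c_j\lesssim1$
for which $r(t_{j+1})=2A$. We then obtain $\phi$ by integration.

The right-hand sides of the equations for $r/A$ and $\phi$ are $O(\lambda^2)$,
together with their derivatives in $r/A$, and each derivative in $t$ costs at
most a factor $\Lambda^2$. Hence
$|\phi^{(k)}|\lesssim\lambda^2\Lambda^{2k-2}$ for $k\ge1$. We also have
$|\rho_j'|/\ell\le\lambda^2$, $1/\ell\le\Lambda$ and $M/P\le\Lambda$. This
proves admissibility and the bound for $\partial_ta_l$. The functions
$\Xi^{\gamma_3}a_5$ and $\Xi^{\gamma_3}a_6$ are admissible too, so that
\eqref{adm} gives the bounds for $a_5$ and $a_6$.

The norm of $\calA$ is invariant under dilations of each variable, and so
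$\|a_3\|_\calA\lesssim A^{-1}$. The Fourier transform of $\sigma$ in $y$ is
$2\eta^{-1}\sin(\rho_j(t)\eta)\,\hat\vartheta(\ell\eta)$. Since $\rho_j$ is
affine, the Fourier transform in $t$ of $\beta_{I_j}(t)\sin(\rho_j(t)\eta)$ has
$L^1$ norm $\lesssim\min(1,W|\eta|)$. Therefore
\[
\|\beta_{I_j}\sigma\|_\calA\lesssim
\int\min(W,|\eta|^{-1})\,|\hat\vartheta(\ell\eta)|\,d\eta\lesssim\log A ,
\]
which gives the bound for $a_2$. Finally, let $b_0(t)$ be the product of
$e^{i\phi(t)}$ and a cutoff of scale $\delta$ which is supported in $I_j$ and
equals $1$ on the support of $\beta_{I_j}$. Then
\[
\|\hat b_0\|_{L^1}\lesssim\|b_0\|_{L^2}^{1/2}\|b_0'\|_{L^2}^{1/2}
\lesssim(\delta\lambda^2)^{1/2}=A^6 .
\]
Thus $\|a_1\|_\calA\lesssim A^{-1}\log A$.
\end{proof}

For each $x$, let $U_0(\cdot,x)$ be the solution of
\[
i\partial_tU_0=\Fav(U_0,a^0),\qquad U_0(t_{j_0},x)=A_{j_0}\psi_1(x).
\]
It equals $re^{i\phi}$ on $\Omega$. For $x\ne0$, let $j(x)$ be the largest
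$j\ge j_0$ with $|x|_\infty<W_j$, and let $j(x)=j_0$ if there is none. The
point $x$ leaves the core at a time $t(x)\in[t_{j(x)},t_{j(x)+1}]$, where we
set $t(x)=t_{j_0}$ if it is never in the core. We put $j(0)=\infty$, and for
$t\in I_j$ we write
\[
\nu=\min(j,j(x)).
\]
For $l\le j$ we have $(W_j/W_l)^2\le\lambda_l/\lambda_j\le W_j/W_l$. Hence
\begin{equation}\label{nu}
\frac{\lambda_\nu}{\lambda_j}\lesssim\Big(1+\frac{|x|}{W_j}\Big)^{-1}
\ \text{if}\ |x|_\infty\le2,\qquad
\frac{\lambda_\nu}{\lambda_j}\gtrsim\Xi_j^{-2}\ \text{if}\ |x|_\infty\le2P_j .
\end{equation}
We denote by $D$ the real derivative with respect to $U$.

\begin{lem}\label{3.3}
The function $U_0$ is smooth on $[t_{j_0},0)\times\R^2$ and vanishes for
$|x|_\infty\ge2$. We have $|U_0|\le4A_\nu$, and $|U_0|\ge A_\nu/2$ if
$|x|_\infty\le1$. For $x\ne0$, every solution of $iY'=D\Fav(U_0,a^0)Y$
satisfies
\[
|Y(t)|\lesssim A_{j(x)}^{12}|Y(s)|\quad\text{for}\ t(x)\le s\le t<0 .
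\]
\end{lem}

\begin{proof}
The bounds for $|U_0|$ hold on $\Omega$. Fix $x\ne0$ and let $l=j(x)$. At this
point, $f$ vanishes for $t\ge t_{l+1}$, and also for those $t\in I_l$ with
$\rho_l(t)+\ell_l\le|x|_\infty$. Hence, after $t(x)$, it can be nonzero only
during an initial interval of length at most
$2\ell_l/|\rho_l'|=8\lambda_l^{-2}$. On this interval, Lemma \ref{3.1} gives
$\big|\partial_t|U_0|\big|\le C_\kappa A_l/\delta_l$ as long as
$|U_0|\le4A_l$. So $|U_0|$ changes by at most $8C_\kappa A_l^{-11}$. Moreover
$|D\Fav|\lesssim\lambda_l^2$, so that $|Y|$ grows by a bounded factor.

Afterwards, $\Fav=\omega U$ with $\omega$ real. Thus $|U_0|$ is constant, and
$U_0=e^{-i\int\omega}V$ with a constant $V$. Let $\omega_1$ be the derivative
of $\omega$ with respect to $|U|^2$. Then $\tilde Y=e^{i\int\omega}Y$ solves
\[
i\tilde Y'=2\omega_1\operatorname{Re}(\bar V\tilde Y)\,V .
\]
It follows that $\operatorname{Re}(\bar V\tilde Y)$ is constant. Hence $|Y|$
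grows at most by a factor $C(1+\lambda_l^2|t_l|)\lesssim A_l^{12}$.
\end{proof}

We next take the dispersion into account. By a \emph{power} of $U$ we mean a
function $U^k\bar U^l$ with $1\le k+l\le2\kappa+1$.

\begin{lem}\label{3.4}
There is a smooth function $U$ on $[t_{j_0},0)\times\R^2$, vanishing for
$|x|_\infty\ge2$, such that $|U-U_0|\lesssim1$ and the following estimates hold
for $t\in I_j$. Every power $\Pi$ of $U$ satisfies
\begin{gather}
|\partial_x^\alpha\Pi|\lessapprox\lambda_\nu^2W^{-|\alpha|},\qquad
|\partial_t\Pi|\lessapprox\lambda^4,\label{point}\\
\|\Pi(t)\|\lessapprox\lambda^2,\qquad
\|(1-\psi_\rho)\Pi(t)\|\lessapprox\lambda^2W/\rho\quad(\rho\ge W).
\label{norms}
\end{gather}
The error $E=LU-\Fav(U,a^0)$ satisfies
$\|E(t)\|\lessapprox\lambda^2\Xi^{-2K-2}$.
\end{lem}

\begin{proof}
We set $U=U_0+\dots+U_K$. For $k\ge1$, the function $U_k$ vanishes at $t_{j_0}$
and solves
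\[
i\partial_tU_k-D\Fav\,U_k=-\Delta U_{k-1}
+\sum_{m\ge2}\frac1{m!}
\sum_{\substack{n_1+\dots+n_m=k\\ n_1,\dots,n_m\ge1}}
D^m\Fav[U_{n_1},\dots,U_{n_m}],
\]
where the derivatives of $\Fav$ are taken at $(U_0,a^0)$. By induction, $U_k$
vanishes on $\Omega$ and for $|x|_\infty\ge2$. We claim that, for
$0\le k\le K$ and $t\in I_j$,
\begin{alignat}{2}
|\partial_x^\alpha U_k|&\lessapprox\Xi_\nu^{-2k}W_j^{-|\alpha|}
&\quad&\text{for all}\ \alpha,\label{weak}\\
|\partial_x^\alpha U_k|&\lessapprox(\lambda_\nu/\lambda_j)^{3/2}\,
\Xi_j^{-2k}W_j^{-|\alpha|}&&\text{for}\ |\alpha|\ge2.\label{strong}
\end{alignat}

The intervals $J_m$ are disjoint, so that $|a_5|=\beta_*(t)\chi(x_1/P)$. Thus a
derivative of $f$ or $|a_l|^2$ in $x$ costs at most $\ell^{-1}=A^{12}/W$. By
Lemma \ref{3.1} (2),
\begin{equation}\label{coeff}
|D^m\partial_x^\alpha\Fav(V,a^0(t,x))|\lessapprox\lambda_\nu^2W_j^{-|\alpha|}
\quad\text{for}\ V\in\C,\ |V|\lesssim A_\nu .
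\end{equation}
We prove the claim by induction on $k$ and then on $|\alpha|$. The case $k=0$,
$\alpha=0$ is contained in Lemma \ref{3.3}. In the other cases,
$Y=\partial_x^\alpha U_k$ vanishes on $\Omega$. So let $t\ge t(x)$, which means
that $\nu=j(x)$. We have $iY'=D\Fav\,Y+S$. By \eqref{coeff} and the induction
hypothesis, the source satisfies
\[
|S|\lesssim A_l^b\big(\lambda_\nu^2\Xi_\nu^{-2k}
+\lambda_\nu^{3/2}\lambda_l^{1/2}\Xi_l^{-2k}\big)W_l^{-|\alpha|}
\quad\text{on}\ I_l,\ l\ge\nu .
\]
The second term comes from $\Delta U_{k-1}$, by \eqref{strong} and
$W^{-2}=\lambda^2\Xi^{-2}$. It dominates the first, because
$\lambda_l^{1/2}\Xi_l^{-2K-2}$ increases with $l$. Lemma \ref{3.3} now gives,
with a larger $b$,
\begin{equation}\label{sum}
|Y(t)|\lesssim\sum_{l=\nu}^jA_l^b\,(\lambda_\nu/\lambda_l)^{3/2}\,
\Xi_l^{-2k}W_l^{-|\alpha|}.
\end{equation}
(For $k=0$ and $\nu=j_0$ there is also a bounded initial value, which is
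absorbed in the term $l=j_0$.) This implies \eqref{weak}. It also implies
\eqref{strong}, since $\lambda_l^{-3/2}\Xi_l^{-2k}W_l^{-|\alpha|}$ increases
with $l$ if $|\alpha|\ge2$. The claim is proved.

For $k\ge1$ and $\alpha=0$, \eqref{sum} and \eqref{order} give
$|U_k|\lesssim1$. Hence $|U-U_0|\lesssim1$ and $|U|\lesssim A_\nu$. In
$\partial_x^\alpha\Pi$, at most $|\alpha|$ factors are differentiated. So the
first estimate in \eqref{point} follows from \eqref{weak}.

By Taylor's formula, $E$ is the sum of $\Delta U_K$ and multiples of terms
$D^m\Fav[U_{n_1},\dots,U_{n_m}]$ with $n_1+\dots+n_m>K$. In a derivative of
such a term, we apply \eqref{weak} to the differentiated factors, and to at
most $K+1$ factors whose indices add up to more than $K$. For the remaining
factors we use $|U_k|\lesssim1$. In this way $b$ stays independent of $\kappa$,
and we obtain
\[
|\partial_x^\alpha E|\lessapprox(\lambda_\nu/\lambda_j)^{3/2}\,
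\lambda_j^2\,\Xi_j^{-2K-2}W_j^{-|\alpha|}.
\]
The identity $i\partial_tU=\Fav(U,a^0)+E-\Delta U$ then gives
$|\partial_tU|\lessapprox\lambda^2$, and the second estimate in \eqref{point}
follows. Finally, we apply \eqref{dil} with the scale $W$ and use \eqref{nu}.
The function $(1+|x|)^{-3/2}$ belongs to $L^2(\R^2)$, and the $L^2$ norm of
$|x|^{-2}$ on $|x|\ge\rho/W$ is $O(W/\rho)$. This gives \eqref{norms} and the
bound for $\|E(t)\|$.
\end{proof}

\section{The blow-up in modulation spaces}\label{section4}

In this section we look for a solution of $Lu=F(u)$ of the form $u=U+z+w$. Here
$z$ is a sum of waves, and $w$ is a remainder which tends to zero as
$t\uparrow0$. The first step is to realize an admissible amplitude by a free
wave of small norm.

\begin{lem}\label{4.1}
Let $1\le l\le6$, and let $a$ be admissible at stage $j$. There is a smooth
solution $Z$ of $LZ=0$, depending linearly on $a$, with the following
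properties{\rm:}
\begin{enumerate}
\item $\|Z(t)\|\lesssim\|a\|_\calA+\lambda^{-1/4}$ for all $t$.
\item $\|\psi_{2R}\,(Z-ae^{i\theta_l})(t)\|\lesssim\lambda^{-1/4}$ for
$t\in I_j$.
\item Let $\varrho(t)$ be the distance from $t$ to the support of $a$ in time.
If $\varrho(t)\ge h/8$ and $|x|\le v\varrho(t)$, then
$|\partial_{t,x}^\alpha Z(t,x)|\le C_{\alpha,m}\lambda^{-m}$ for all $\alpha$
and $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V=v|k_l|$, and let $(x',y)$ be orthonormal coordinates with
$x'=k_l\cdot x/|k_l|$. We define
\[
Z(t,x)=\frac{e^{i\theta_l}}{(2\pi)^2}\iint\hat a(\tau,\eta)\,
e^{i(\tau t+\eta y-\mu x'-\mu^2t)}\,d\tau\,d\eta,\qquad
\mu=\frac{\tau+\eta^2}{2V}.
\]
The spatial frequency is $\xi=(V-\mu,\eta)$, and the time frequency is
$-V^2+\tau-\mu^2=-|\xi|^2$. Hence $LZ=0$ and
$|\hat Z(t,\xi)|=2V|\hat a(\tau,\eta)|$.

We apply the embedding $W^{1,1}\hookrightarrow L^2$ on each unit square in
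$\xi$, and return to the variables $(\tau,\eta)$. This gives
\[
\|Z(t)\|\lesssim\iint\big(|\hat a|+(V+|\eta|)|\partial_\tau\hat a|
+|\partial_\eta\hat a|\big)\,d\tau\,d\eta .
\]
The functions $ta/\delta$ and $ya/P$ are admissible. By \eqref{adm}, the last
two terms contribute at most
$\Xi^{O(\gamma_2)}(v\delta+P)\lesssim\lambda^{-1/4}$. This proves (1).

By \eqref{dil} and the invariance under modulations,
$\|\psi_{2R}(e^{-i\mu x'}-1)\|\lesssim|\mu|\,\|x'\psi_{2R}\|\lesssim|\mu|R$.
So the norm in (2) is at most a constant times
\[
\iint|\hat a|\,(|\mu|R+\mu^2\delta)\,d\tau\,d\eta
\lesssim\Xi^{O(\gamma_2)}\Big(\frac{\Lambda^2R}v
+\frac{\Lambda^4\delta}{v^2}\Big)\lesssim\lambda^{-1/4}.
\]

For (3), put $S=\lambda^{9/4}$. By \eqref{adm}, we may insert
$\chi(\tau/S)\chi(\eta^2/S)$ into the integral, at the cost of an error which
is $O(\lambda^{-m})$ with all its derivatives. Write $\hat a$ as an integral
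over the times $s$ in the support of $a$. The phase in $\tau$ is then
$\Psi=\tau(t-s)-\mu x'-\mu^2t$, and
\[
\Psi'=t-s-\frac{x'}{2V}-\frac{\mu t}V,\qquad \Psi''=-\frac t{2V^2}.
\]
We have $|t|\lesssim\varrho(t)+\delta\lesssim\Xi^{O(\gamma_2)}\varrho(t)$ and
$|\mu|/V\lesssim\lambda^{-3/4}$. Hence $|\Psi'|\ge\varrho(t)/4$ and
$S|\Psi''|\le\varrho(t)$. Each integration by parts in $\tau$ therefore gains a
factor $(S\varrho(t))^{-1}\lesssim\lambda^{-1/8}$, while $\partial^\alpha$
costs a fixed power of $\lambda$.
\end{proof}

The second step is to choose $a_4$. Let $Bg=b_1g+b_2\bar g$ be the sum of the
terms of $\Fav(U,a)$ which contain one factor $g$ or $\bar g$ and no other
factor from $a_4,a_5,a_6$ or their conjugates. The coefficients $b_1,b_2$ are
polynomials in $U,a_1,a_2,a_3$ and their conjugates. By Lemmas \ref{3.2} and
\ref{3.4},
\begin{equation}\label{B}
|\partial_x^\alpha b_l|\lessapprox\lambda_\nu^2W^{-|\alpha|},\qquad
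|\partial_tb_l|\lessapprox\lambda^4\quad\text{on}\ I_j .
\end{equation}
We write $\zeta^0=\sum_{l\ne4}a_le^{i\theta_l}$. The linear term
$DF(U+\zeta^0)w$ is too large for \eqref{triv}, since
$\delta\lambda^2=A^{12}$. The next lemma shows that $Bg$ can compensate for it.

\begin{lem}\label{4.2}
For every large $j$ there is a real-linear map $w\mapsto a_4$ on $X(I_j)$ with
the following properties. If $\|w\|_{X(I_j)}\le1$, then $a_4$ is
$\Xi^{O(\gamma_3)}$ times an admissible function, $g=a_4a_5\bar a_6$ vanishes
for $|x|_\infty\ge2P$, and
\[
\|g\|_{X(I_j)}\lesssim\Xi^{O(\gamma_1)},\qquad
\calN_{I_j}\big(\psi_{P/2}DF(U+\zeta^0)w+Bg\big)\lesssim\Xi^{-1}.
\]
\end{lem}

\begin{proof}
We write $X=X(I_j)$. On $|x|_\infty\le2P$, the index $\nu$ is large if $j$ is
large, and so $|U|\sim A_\nu$. By Lemma \ref{3.1} (2),
\[
|b_1|^2-|b_2|^2=\kappa^2(\kappa+1)^2(2\kappa-1)|U|^{4\kappa-4}
(1+O_\kappa(A_\nu^{-1}))\gtrsim A^{-4}\lambda_\nu^4 .
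\]
Hence $B$ is invertible there, with
$B^{-1}g=(\bar b_1g-b_2\bar g)/(|b_1|^2-|b_2|^2)$. By \eqref{B} and \eqref{nu},
the derivatives $\partial_x^\alpha$ of the coefficients of $B^{-1}$ are
$\lessapprox\Xi^4\lambda^{-2}W^{-|\alpha|}$. Set
\[
q=B^{-1}\big(\psi_{P/2}DF(U+\zeta^0)w\big).
\]
Since $P/W=\Xi$, the estimates \eqref{bump}, \eqref{mult} and \eqref{point}
give $\|q\|_X\lesssim\Xi^{O(1)}$. In the same way,
\begin{equation}\label{BX}
\|BG\|_X\lesssim\Xi^{O(1)}\lambda^2\|G\|_X
\quad\text{if $G$ vanishes for}\ |x|_\infty\ge2P.
\end{equation}

The function $q$ vanishes for $|x|_\infty\ge P$. Its Fourier series on
$[-\pi P,\pi P]^2$ gives
\[
q=\psi_P\sum_{m\in\Z^2}q_m(t)e^{im\cdot x/P},\qquad
q_m(t)=(2\pi P)^{-2}\hat q(t,m/P).
\]
From $q=\psi_Pq$ and $\sum_m|\widehat{\psi_P}(m/P-\eta)|\lesssim P^2$, we get
\begin{equation}\label{qm}
\sum_m\|q_m\|_{L^\infty(I_j)}\lesssim\|q^\sharp\|_{L^1}\lesssim\Xi^{O(1)}.
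\end{equation}
Let $q=q'+q''$, where $q'$ consists of the terms with $|m|_\infty\le M$.

We first show that $Bq''$ needs no compensation. By \eqref{BX} and \eqref{qm},
$\|Bq''\|_X\lesssim\Xi^{O(1)}\lambda^2$. Let $N=\Xi^{\gamma_1/10}\lambda$ and
$|\xi|\le N$. Integrating the factors $e^{\pm im\cdot x/P}$ by parts once, we
obtain
\[
|\widehat{Bq''}(t,\xi)|\lesssim\Xi^{O(1)}\lambda^2P^2\cdot NP/M
\lesssim\Xi^{O(1)-9\gamma_1/10}.
\]
Lemma \ref{2.3} now gives
\[
\calN_{I_j}(Bq'')\lesssim\Xi^{O(1)}\big(\Xi^{-\gamma_1/40}
+\Xi^{-\gamma_1/2}\big)\lesssim\Xi^{-1}.
\]

We compensate for $q'$ one Fourier mode at a time. For each block $J$ and
$|m|_\infty\le M$, put
\[
g_{J,m}=-\frac{\int_Jq_m\,dt}{\int\beta_{J_m}^3\,dt},\qquad
a_4=\Xi^{2\gamma_3}\chi\Big(\frac{x_2}P\Big)
\sum_{J,m}g_{J,m}\,\beta_{J_m}(t)\,e^{im_2x_2/P}.
\]
Then $|g_{J,m}|\lesssim M^2\|q_m\|_{L^\infty}$, and so $a_4$ has the stated
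size. By \eqref{pumps},
\[
g=\psi_P\sum_{J,m}g_{J,m}\,\beta_{J_m}^3(t)\,e^{im\cdot x/P},\qquad
\|g\|_X\lesssim\Xi^{O(\gamma_1)}.
\]
The function $G=q'+g$ satisfies $\int_JG(t,x)\,dt=0$ for every block $J$ and
every $x$. Freezing the coefficients of $B$ on each block and using \eqref{B},
we find
\begin{align*}
\Big|\int_t^{t_{j+1}}BG\,ds\Big|
&\lesssim H\sum_{l=1}^2\big(\|b_l\|_{L^\infty}
+\delta\|\partial_tb_l\|_{L^\infty}\big)\|G\|_{L^\infty}\\
&\lesssim\Xi^{O(\gamma_1)-\gamma_2}
\end{align*}
for $t\in I_j$. The Fourier transform of this integral obeys the same bound
multiplied by $P^2$. Lemma \ref{2.3} with $N=\Xi^{\gamma_2/10}\lambda$ and
\eqref{BX} give
\[
\calN_{I_j}(BG)\lesssim\Xi^{O(\gamma_1)}\big(\Xi^{-\gamma_2/40}
+\Xi^{-3\gamma_2/5}\big)\lesssim\Xi^{-1}.
\]
Since $\psi_{P/2}DF(U+\zeta^0)w+Bg=Bq''+BG$, the lemma follows.
\end{proof}

Let $j_1\ge j_0$ be a large integer. It will be chosen last, and the constants
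below do not depend on it. Let $\mathcal Y$ be the Banach space of functions on
$[t_{j_1},0)\times\R^2$ with the norm
\[
\|w\|_{\mathcal Y}=\sup_{j\ge j_1}\Xi_j^K\|w\|_{X(I_j)} .
\]
Suppose that $\|w\|_{\mathcal Y}\le2$. At each stage $j\ge j_1$, we define
$a_4$ from $w|_{I_j}$ by Lemma \ref{4.2}. Then $a_4$ is admissible, and
\begin{equation}\label{a4}
\|a_4\|_\calA\lesssim\Xi^{O(\gamma_3)-K},\qquad
\|g\|_{X(I_j)}\lesssim\Xi^{O(\gamma_1)-K}.
\end{equation}
We write $a=(a_1,\dots,a_6)$ and $\zeta=\zeta^0+a_4e^{i\theta_4}$.

Let $Z_j$ be the sum of the six free waves which Lemma \ref{4.1} associates
with $a$ at stage $j$. We have to remove their tails from the later stages.
Take a smooth function $\chi_j(t)$ of scale $h_j$ which vanishes for
$t\le t_{j+1}-h_j/8$ and equals $1$ for $t\ge t_{j+1}$, and set
\[
z=\sum_{j\ge j_1}\big(1-\chi_j(t)\psi_{4R_j}(x)\big)Z_j .
\]
Note that $z$ is an affine function of $w$.

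\begin{lem}\label{4.3}
Let $\|w\|_{\mathcal Y}\le2$. Then $z\in C([t_{j_1},0];M^{2,1})$ and
$\|z(t)\|+\|Lz(t)\|\lesssim1$. For $t\in I_j$, $j\ge j_1$, we have
$\|\psi_{2R_j}(z-\zeta)(t)\|\lesssim\lambda_j^{-1/4}$.
\end{lem}

\begin{proof}
By Lemmas \ref{3.2} and \ref{4.1} (1) and by \eqref{a4}, we have
$\|Z_j(t)\|\lesssim A_j^{-1/2}$. Since $v_jh_j\gtrsim\lambda_j^{1/4}R_j$, Lemma
\ref{4.1} (3) applies on the support of $\chi_j\psi_{4R_j}$. By \eqref{dil},
the functions $\chi_j\psi_{4R_j}Z_j$ and $L(\chi_j\psi_{4R_j}Z_j)$ therefore
have norm $O(\lambda_j^{-1})$ at each time. Summation over $j$ gives the first
assertions.

Let $t\in I_j$, and consider the terms of $z$ on the support of $\psi_{2R_j}$.
Those with index $l<j$ vanish. The term with index $j$ differs from $\zeta$ by
$O(\lambda_j^{-1/4})$, by Lemma \ref{4.1} (2). For $l>j$, the distance
$\varrho(t)$ of stage $l$ is at least $h_{j+1}/4\ge h_l/4$, and so
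$v_l\varrho(t)\gtrsim\lambda_j^{1/4}R_j$. Hence Lemma \ref{4.1} (3) and
\eqref{dil} give $\|\psi_{2R_j}Z_l(t)\|\lesssim\lambda_l^{-1}$, which we sum
over $l>j$.
\end{proof}

The function $u=U+z+w$ solves $Lu=F(u)$ if and only if $Lw=G(w)$, where
\[
G(w)=F(U+z+w)-\Fav(U,a^0)-E-Lz .
\]

\begin{lem}\label{4.4}
If $\|w\|_{\mathcal Y}\le2$, then
$\calN_{I_j}(G(w))\lesssim\Xi_j^{-K-1/2}$ for all $j\ge j_1$.
\end{lem}

\begin{proof}
On $I_j$ we have $G(w)=G_1+\dots+G_8$, where
\begin{align*}
G_1&=-E-Lz,\\
G_2&=(1-\psi_R)\{F(U+z+w)-\Fav(U,a^0)\},\\
G_3&=\psi_R\{F(U+z+w)-F(U+\zeta+w)\},\\
G_4&=\psi_R\{F(U+\zeta+w)-F(U+\zeta)-DF(U+\zeta^0)w\},\\
G_5&=\psi_R\{\Fav(U,a)-\Fav(U,a^0)-Bg\},\\
G_6&=\psi_R(1-\psi_{P/2})DF(U+\zeta^0)w,\\
G_7&=\psi_{P/2}DF(U+\zeta^0)w+Bg,\\
G_8&=\psi_R\{F(U+\zeta)-\Fav(U,a)\}.
\end{align*}
We expand these functions into monomials. The factors $z$, $w$, $a_l$,
$e^{i\theta_l}$ and the cutoffs are uniformly bounded multipliers on $M^{2,1}$.
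The powers of $U$ are estimated by \eqref{norms}. For the first six terms we
use \eqref{triv}, together with \eqref{order} and $\delta\lambda^2=A^{12}$. We
write $\calN=\calN_{I_j}$.

Lemmas \ref{3.4} and \ref{4.3} give $\calN(G_1)\lesssim\Xi^{-2K-1}+\delta$. On
the support of $1-\psi_R$ we have $f=0$. So every monomial of $G_2$ contains a
power of $U$, except for those of $F(z+w)$. Hence
\[
\calN(G_2)\lesssim\Xi W/R+\delta\lesssim\Xi^{-K-2}.
\]
Every monomial of $G_3$ contains $\psi_{2R}(z-\zeta)$ or its conjugate, and so
$\calN(G_3)\lesssim\Xi\lambda^{-1/4}$. Up to conjugation, every monomial of
$G_4$ contains two factors $w$, or one factor $w$ and one factor $a_4$. By
\eqref{a4}, $\calN(G_4)\lesssim\Xi^{O(\gamma_3)-2K}$.

By Lemma \ref{3.1} (2), and again up to conjugation, a monomial of $G_5$
contains either two factors $a_4$, or $g$ and a further factor $a_5$ or $a_6$.
Thus Lemma \ref{3.2} and \eqref{a4} give
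\[
\calN(G_5)\lesssim\Xi^{O(\gamma_3)-2K}+\Xi^{O(\gamma_2)-\gamma_3-K}
\lesssim\Xi^{-K-1}.
\]
By \eqref{norms} with $\rho=P/2$,
\[
\calN(G_6)\lesssim(\Xi^{1/2}W/P+\delta)\,\Xi^{-K}\lesssim\Xi^{-K-1/2}.
\]
Lemma \ref{4.2} gives $\calN(G_7)\lesssim\Xi^{-K-1}$.

It remains to treat $G_8$. By Lemma \ref{3.1} (1), it is a finite sum of terms
$\Gamma e^{i(vk\cdot x-\tau t)}$ with $k\in\Z^2\setminus\{0\}$, where $\Gamma$
vanishes for $|x|_\infty\ge2R$. By \eqref{bump}, \eqref{mult} and
\eqref{point},
\[
\|G_8\|_{X(I_j)}\lesssim\Xi^{O(K)}\lambda^2,\qquad
|\nabla_x\Gamma|\lesssim\Xi\lambda^2\Lambda .
\]
Let $N=\lambda^{21/20}\le v/2$. For $|\xi|\le N$, one integration by parts
gives
$|\hat G_8(t,\xi)|\lesssim\Xi\lambda^2\Lambda R^2/v\lesssim
\Xi^{O(K)}\lambda^{-1/2}$. By Lemma \ref{2.3},
\[
\calN(G_8)\lesssim\Xi^{O(K)}\big(\lambda^{-1/80}+\lambda^{1/5-1/2}\big)
\lesssim\Xi^{-K-1}.
\]
All eight bounds are $O(\Xi^{-K-1/2})$.
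\end{proof}

The two theorems can now be deduced.

\begin{proof}[Proof of Theorem \ref{1.1}]
Put $\calT w=\sum_{l\ge j_1}\calD_{I_l}G(w)$. On $I_j$, only the terms with
$l\ge j$ are nonzero. By Lemma \ref{4.4},
\[
\|\calT w\|_{\mathcal Y}\le C\,\Xi_{j_1}^{-1/2}
\quad\text{for}\ \|w\|_{\mathcal Y}\le2 .
\]
Let $w$ and $w'$ be in the unit ball of $\mathcal Y$. Since $z$ is affine in
$w$, the function $s\mapsto\calT(w+sw')$ is a polynomial of degree at most
$2\kappa+1$, and it obeys the above bound for $-1\le s\le1$. By Lagrange
interpolation, its derivative at $s=0$ has norm at most $C'\Xi_{j_1}^{-1/2}$.
Hence $\calT$ is a contraction of the unit ball if $j_1$ is large. Let $w$ be
its fixed point.

The series for $w=\calT w$ converges in $C([t_{j_1},0];M^{2,1})$, and
$Lw=G(w)$. Therefore $u=U+z+w$ belongs to $C([t_{j_1},0);M^{2,1})$ and
satisfies $Lu=F(u)$ in the sense of distributions. Both $u$ and $F(u)$ are
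continuous with values in $L^2$, so that Duhamel's formula holds.

The functions $U-U_0$, $z$ and $w$ are bounded. For $t\in I_j$, we have
$|U_0|\le4A_j$ and $|U_0(t,0)|=r(t)\ge A_j$. Hence, if $j_1$ is large,
\[
\|u(t)\|_{L^\infty}\sim A_j,\qquad |t|\sim\delta_j=A_j^{12-2\kappa}
\quad\text{for}\ t\in I_j,\ j\ge j_1 .
\]
A translation in time by $T=|t_{j_1}|$ gives the required solution. For
$2\le p\le\infty$, we have
$M^{2,1}\hookrightarrow M^{p,1}\hookrightarrow L^\infty$. By Lemma \ref{2.2},
$u$ is then also the maximal solution in $M^{p,1}$, and $T^*=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}]
Let $u$ be the solution of Theorem \ref{1.1}, and let $0<\lambda\le1$. The
function $\lambda^{1/\kappa}u(\lambda^2t,\lambda x)$ solves the same equation
and blows up at time $\lambda^{-2}T$. By Lemma \ref{2.1},
\[
\|\lambda^{1/\kappa}u_0(\lambda\,\cdot)\|_{M^{p,1}(\R^2)}
\le C\lambda^{1/\kappa-2/p}\|u_0\|_{M^{p,1}(\R^2)},
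\]
which tends to zero with $\lambda$ if $p>2\kappa$. For $n\ge3$ and $p=\infty$,
we regard this solution as a function on $\R^n$ which does not depend on
$x_3,\dots,x_n$. With a product window, this multiplies the $M^{\infty,1}$ norm
by a constant.
\end{proof}

\end{document}
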